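# Next-to-leading Sudakov logarithms of the off-mass-shell fermionic four-point function in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum the next-to-leading logarithms of the wide-angle scattering of two off-mass-shell quarks, in an arbitrary covariant gauge and for any number of colors. At this order the collinear and ultrasoft sectors do not factorize into a product. They are tied together by the integral over the length of each quark line and, in a non-abelian theory, by a nonlocal mixing at its free end. We derive the one-loop operator that generates this mixing, to all orders in the gluon field. The outcome is an additional universal factor for each leg. Its abelian part is found in closed form. Its non-abelian part obeys a closed evolution equation, which we solve through three loops and check at two loops against Feynman graphs.

---

**1.** Sudakov suppression is the simplest consequence of the separation of short from long distances in QCD. For on-shell partons scattered at wide angle it is understood well beyond the leading logarithms (LL), color mixing included [1–4]. Less is known when the quarks are slightly off the mass shell, which is the case Sudakov first considered [5].

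The off-shell form factor was related to the cusp anomalous dimension by Korchemsky [6] and treated with worldlines in Ref. [7]. Karanikas, Ktorides, Stefanis and Wong [8] extended the worldline treatment to the four-point function. They represented each quark by a Wilson line of finite length and obtained the LL exponent, which is the same for both color structures. Becher and Neubert [4] later gave the one-loop collinear and ultrasoft factors for any number of off-shell partons.

These results suggest a product of hard, collinear and ultrasoft factors, with all double logarithms governed by the cusp. On the Coulomb branch of $\mathcal N=4$ Yang-Mills theory this expectation fails. There the double logarithm is multiplied by the octagon anomalous dimension [9,10], and the collinear and ultrasoft regions do not multiply [11,12]. Recent work interpolates between the on- and off-shell regimes and includes a running coupling in a spontaneously broken model [13,14]. What happens in QCD itself was asked in Ref. [10] and, to our knowledge, has remained open.

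We answer this question for the quark four-point function with next-to-leading logarithmic (NLL) accuracy. The result is Eq. (26). It differs from the product of factors by a function $\Omega$ for each leg. We take over two standard results, stated in part 3: the leading-power decomposition into regions, and the anomalous dimension of the hard factor. The rest is derived here, order by order in perturbation theory.

Several tools are borrowed. The background-field treatment of light-ray operators follows Balitsky and Braun [15]. Andraši and Taylor [16] showed that light-like segments have graph-by-graph divergences which cancel in closed loops. Two-loop graphs for such segments were computed in Refs. [11,17,18], and Erdoğan and Sterman [18] separated their end-point terms from the cusp. Gamma functions arising from Laplace transforms are familiar from event shapes [19]. What we add is the evolution operator (13) for open lines and the resummation that follows from it.

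**2.** We consider $q(p_1)q(p_2)\to q(p_3)q(p_4)$ for massless quarks, with $P_i^2\equiv-p_i^2>0$ all of the order of a scale $M^2$. Let $s_{ij}=\pm2p_i\cdot p_j+i0$, with the plus sign if both quarks are incoming or both are outgoing. At leading power

$$
s_{12}=Q^2,\qquad s_{13}=-Q^2\sin^2\frac\theta2,\qquad s_{14}=-Q^2\cos^2\frac\theta2 ,
$$

and we take $Q\gg M$ at fixed $\theta$.

The quantity of interest, $\mathcal M$, is the connected, amputated Green function, renormalized in the $\overline{\rm MS}$ scheme at $\mu=M$ and contracted with on-shell spinors. The gauge parameter is $\xi$, with $\xi=1$ in the Feynman gauge. We regard $\mathcal M$ as a vector in color space on which the generators $T_i^a$ act, with $\sum_iT_i^a\mathcal M=0$ and $T_i^2=C_F$.

Three scales enter: $Q$, $M$ and the ultrasoft scale $\mu_S=M^2/Q\gg\Lambda_{\rm QCD}$. We put $L=\ln(Q^2/M^2)$. NLL accuracy means that $\alpha_sL$ is held fixed and relative corrections of order $\alpha_s$ are dropped. The natural evolution variables are

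$$
\tau=\int_{\mu_S}^{M}\frac{d\mu}{\mu}\frac{\alpha_s}{\pi}=\frac{2}{\beta_0}\ln\frac{\alpha_s(\mu_S)}{\alpha_s(M)},\qquad
\tau_H=\int_{M}^{Q}\frac{d\mu}{\mu}\frac{\alpha_s}{\pi},
\tag{1}
$$

where $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$. We write $\zeta_k=\zeta(k)$.

**3.** Our first input is the decomposition into regions [1,4,20,21]. At leading power each graph splits into one connected hard subgraph, four collinear subgraphs of virtuality $M^2$, and an ultrasoft subgraph with momenta of order $\mu_S$. Each jet joins the hard part through one quark line and through longitudinal gluons, which Ward identities sum into a Wilson line. The hard factor $C$ is the infrared-subtracted on-shell amplitude. As usual, configurations with several hard scatterings [22] are taken to be power suppressed for elementary quark legs.

The second input is the evolution of $C$ [3,4]. To the order needed, $dC/d\ln\mu=\Gamma_HC$, with

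$$
\Gamma_H=\sum_{i<j}T_i\cdot T_j\,\gamma_{\rm cusp}\ln\frac{\mu^2}{-s_{ij}}-\sum_i\frac{3C_F\alpha_s}{4\pi},
\tag{2}
$$

$$
\gamma_{\rm cusp}=\frac{\alpha_s}{\pi}\Big(1+\frac{\alpha_s}{2\pi}K\Big),\qquad K=\Big(\frac{67}{18}-\zeta_2\Big)C_A-\frac{10}9T_Fn_f .
$$

A jet feels only the component $p_i\cdot A$ of the ultrasoft field, evaluated on its own light ray [23]. Let $\sigma_i$ be the proper time conjugate to $p_i^2$. The quark then travels between the origin and the light-like point $n_i=\pm2\sigma_ip_i$, with the plus sign for outgoing legs. Omitting the leg label, we define

$$
B(u)=B^a(u)T^a=ig\,n\cdot A^a(un)\,T^a,\qquad U(u,v)={\rm P}\exp\int_v^udz\,B(z).
\tag{3}
$$

Each jet is a matrix-valued functional $J_i[B_i]$, equal to $U\equiv U(1,0)$ at lowest order. Hence

$$
\mathcal M=\prod_iP_i^2\int_0^\infty d\sigma_i\,e^{-\sigma_iP_i^2}\;\big\langle J_1[B_1]\otimes\cdots\otimes J_4[B_4]\big\rangle\,C ,
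\tag{4}
$$

where the brackets denote the ultrasoft average. After averaging we have rotated $\sigma_i\to-i\sigma_i$, which turns $2n_i\cdot n_j$ into $4\sigma_i\sigma_j(-s_{ij})$.

One would normally remove $B$ from the jet by a gauge rotation [23], so that $J$ is $U$ times a number. Here this is not possible. The gauge-fixing term contains an ordinary derivative and is not invariant under the rotation, and the external leg is off shell. We must therefore renormalize general functionals $F[B]$.

We denote functional derivatives by $F_a(u)=\delta F/\delta B^a(u)$ and $F_{ab}(u,v)$. We need power series in $B$ that are covariant under global color rotations and satisfy

$$
F_a(0)=F\,T^a .
\tag{5}
$$

This says that a gluon attached next to the hard vertex sees the total charge of the line. It holds for $U$, and we verify below that evolution preserves it. For any fixed singlet vector $C$, the evolution equation is

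$$
\frac{d}{d\ln\mu}\big\langle{\textstyle\bigotimes_i}F_i\big\rangle C=\big\langle{\textstyle\bigotimes_i}F_i\big\rangle\Gamma_SC+\frac{\alpha_s}{\pi}\sum_i\big\langle F_1\otimes\cdots\otimes\mathcal HF_i\otimes\cdots\otimes F_4\big\rangle C,
\tag{6}
$$

$$
\Gamma_S=\sum_{i<j}T_i\cdot T_j\,\gamma_{\rm cusp}\ln\big(-\mu^2\bar\sigma_i\bar\sigma_js_{ij}\big)+\sum_i\frac{(1-\xi)C_F\alpha_s}{4\pi},
\tag{7}
$$

with $\bar\sigma_i=e^{\gamma_E}\sigma_i$. These equations, and the operator $\mathcal H$, are derived at one loop in part 4.

The only two-loop term needed at NLL is the coefficient of the explicit logarithm, and a standard scaling argument fixes it. The hard, jet and ultrasoft anomalous dimensions add up to zero. The ultrasoft one depends on the kinematics only through $\mu^2n_i\cdot n_j$, and that of jet $i$ only through $\mu^2\sigma_i$. Under $\sigma_i\to\rho\sigma_i$, $p_i\to p_i/\rho$ the former is unchanged, whereas $\Gamma_H$ changes by $-C_F\gamma_{\rm cusp}\ln\rho$. The jet anomalous dimension is therefore $C_F\gamma_{\rm cusp}\ln(\mu^2\bar\sigma_i)$ times the identity, plus an operator without explicit logarithms. Together with Eq. (2), this gives the first term of Eq. (7).

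**4.** We split the ultrasoft field into a background and a fluctuation, and work in $4-2\epsilon$ dimensions. A pole $(\alpha_s/2\pi\epsilon)X$ of the bare operator contributes $(\alpha_s/\pi)X$ to Eq. (6).

A counterterm is supported on the ray and is built from fields and their derivatives. It is dimensionless, and the only available quantity with the dimension of length is the null vector $n$. Each unit of mass dimension must thus be matched by a Lorentz index contracted with $n$. Only $n\cdot A$ and $n\cdot\partial$ qualify, so the counterterm is a functional of $B$ alone. We may compute it in any background that has the given $B$.

Write $x=un+r\bar n+x_\perp$, with $\bar n^2=0$ and $n\cdot\bar n=1$, and choose $igA_\mu=\bar n_\mu B(u)$. This background has zero field strength. Let $\hat B$ be the adjoint matrix defined by $[B,T^b]=T^a\hat B^{ab}$. We need two adjoint Wilson lines, one of full and one of half strength:

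$$
\hat U(u,v)={\rm P}\exp\int_v^u\hat B,\qquad \hat V(u,v)={\rm P}\exp\frac12\int_v^u\hat B .
$$

Put $k_\mu=i\partial_\mu$ and $\Pi_\mu=iD_\mu=k_\mu-i\bar n_\mu\hat B$. The components of $\Pi$ commute with each other, and $\bar n\cdot k$ commutes with all these operators. The ghost operator $G=k\cdot\Pi$ contains only one covariant derivative, so that

$$
\Pi^2=\hat U\,k^2\,\hat U^{-1},\qquad G=\hat V\,k^2\,\hat V^{-1},
\tag{8}
$$

where the Wilson lines run from $0$ to $u$.

The gluon propagator is $-i\Delta$, where $\Delta$ is the inverse of $\Pi^2g_{\mu\nu}-\Pi_\mu\Pi_\nu+k_\mu k_\nu/\xi$. Exactly in $B$,

$$
\Delta_{\mu\nu}=\frac{g_{\mu\nu}}{\Pi^2}+\Pi_\mu R\,\bar n_\nu+\bar n_\mu R\,\Pi_\nu+(\xi-1)\Pi_\mu G^{-2}\Pi_\nu,\qquad R=\frac{G^{-1}-\Pi^{-2}}{\bar n\cdot k}.
\tag{9}
$$

To verify this, use $k_\mu=\Pi_\mu-\bar n_\mu(\Pi^2-G)/(\bar n\cdot k)$. One finds

$$
k^\mu\Delta_{\mu\nu}=\xi\,G^{-1}\Pi_\nu,\qquad(\Pi^2g^{\rho\mu}-\Pi^\rho\Pi^\mu)\Delta_{\mu\nu}=\delta^\rho_\nu-k^\rho G^{-1}\Pi_\nu .
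$$

Since $\Pi^2-G$ is proportional to $\bar n\cdot k$, the operator $R$ has no pole at $\bar n\cdot k=0$.

By Eq. (8), only free kernels are needed:

$$
\langle x|\frac{-i}{k^2}|0\rangle=\frac1{4\pi^2x^2},\qquad
\langle x|\frac{-i}{k^4}|0\rangle\equiv\Lambda(x)=-\frac{\ln(-x^2)}{16\pi^2}+{\rm const},\qquad
\langle x|\frac{-i}{k^2\,\bar n\cdot k}|0\rangle=\frac{2i}{u}\Lambda(x).
\tag{10}
$$

The last relation follows by differentiating with respect to $n\cdot k$. For $x$ on the ray, $\Lambda$ has the ultraviolet pole $1/(16\pi^2\epsilon)$, independently of $u$. There are three sources of divergences.

*Both ends of the gluon on one ray.* Contracting Eq. (9) with $(ig)^2n^\mu n^\nu$ gives $\langle\delta B^a(u)\,\delta B^b(v)\rangle=(\alpha_s/2\pi\epsilon)\mathcal K^{ab}(u,v)$, where

$$
\mathcal K(u,v)=\frac{2(\hat U-\hat V)}{(u-v)^2}-\frac{\hat B(u)\hat V+\hat V\hat B(v)}{2(u-v)}+\frac{\xi-1}{8}\,\hat B(u)\hat V\hat B(v).
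\tag{11}
$$

Here $\hat U$ and $\hat V$ have arguments $(u,v)$. The kernel is regular at $u=v$ and vanishes for $B=0$.

*The ends on different rays.* The points $un_i$ and $vn_j$ are light-like separated only if $u=0$ or $v=0$. For $v\to0$ we choose $\bar n\propto n_j$. The relevant component of Eq. (9) is

$$
n^\mu\bar n^\nu\Delta_{\mu\nu}=G^{-1}+(\xi-1)(n\cdot\Pi)\,G^{-2}\,\bar n\cdot k .
$$

With Eq. (10) this gives

$$
\langle\delta B_i^a(u)\,\delta B_j^b(v)\rangle\to\frac{\alpha_s}{2\pi}\,v^{\epsilon-1}S^{ab}(u),\qquad S(u)=\Big[\frac1u+\frac{1-\xi}{4}\hat B(u)\Big]\hat V(u,0).
\tag{12}
$$

By Eq. (5), the gluon couples to line $j$ through $T_j^b$, and the sum over $j\ne i$ yields $-T_i^b$.

When $u$ and $v$ both tend to zero, the background drops out. We subtract this term and integrate it over the unit square, which gives

$$
\frac{\alpha_s}{2\pi}\,T_i\cdot T_j\,\big(-\mu^2\bar\sigma_i\bar\sigma_js_{ij}\big)^\epsilon\Big[\frac1{\epsilon^2}+\frac{\xi-1}{2\epsilon}+O(1)\Big].
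$$

The $\xi$-dependent piece is the integral of $(ig)^2(\xi-1)\partial_u\partial_v\Lambda$. Summing over pairs reproduces Eq. (7).

*Renormalization of $gA$.* This is the usual factor $Z_gZ_3^{1/2}=1-(3+\xi)C_A\alpha_s/(16\pi\epsilon)$.

Collecting the three contributions, we obtain

$$
\begin{aligned}
\mathcal HF={}&\int_0^1du\int_0^udv\;\mathcal K^{ab}(u,v)F_{ab}(u,v)-\int_0^1du\Big[S^{ab}(u)F_a(u)T^b-\frac{C_F}{u}F\Big]\\
&-\frac{3+\xi}{8}\,C_A\int_0^1du\,B^a(u)F_a(u).
\end{aligned}
\tag{13}
$$

It remains to show that $\mathcal HF$ obeys Eq. (5). Define $I^c=\int du\,S^{ab}F_a[T^c,T^b]$. In the difference $\delta(\mathcal HF)/\delta B^c(0)-(\mathcal HF)T^c$, the terms with a point at finite $u$ are:

- $-I^c$, from the order of the color matrices in the second term of Eq. (13);
- $I^c/2$, from differentiating $\hat V$ in $S$;
- $I^c/2$, from the explicit $\hat B(v)$ in $\mathcal K$.

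These cancel. In the remaining terms all points approach the origin. By Eq. (5) they equal $F$ times a constant matrix that does not depend on $F$. This matrix vanishes, because $\mathcal HU$, computed next, obeys Eq. (5).

**5.** We now apply $\mathcal H$ to the Wilson line. Define $\kappa=(1-\xi)/2$ and

$$
\psi(u,v)=\big[\hat U(0,u)\hat V(u,v)\hat U(v,0)\big]^{ab}T^aT^b,\qquad\phi(u,v)=\frac{\psi(u,v)-C_F}{u-v}.
$$

Since $\hat B^{ab}T^aT^b=C_AB/2$, we have $\phi(u,u)=-\frac14C_A\,U(0,u)B(u)U(u,0)$. For $F=U$ the first integrand in Eq. (13) is the total derivative $U[(\partial_u-\partial_v)\phi+\kappa\,\partial_u\partial_v\psi]$. The three terms of Eq. (13) become, in order,

$$
\begin{aligned}
&U\int_0^1du\,\big[\phi(1,u)+\phi(u,0)-\kappa\,\partial_u\psi(u,0)-(2-\kappa)\phi(u,u)\big],\\
&-U\int_0^1du\,\big[\phi(u,0)-\kappa\,\partial_u\psi(u,0)\big],\qquad(2-\kappa)\,U\int_0^1du\,\phi(u,u).
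\end{aligned}
$$

The terms from the hard vertex and from the bulk of the line cancel, as gauge invariance requires of a closed contour. The free end survives:

$$
\mathcal HU=\int_0^1\frac{du}{1-u}\Big[\hat V(1,u)\hat U(u,1)-1\Big]^{ab}T^aT^b\,U .
\tag{14}
$$

This is independent of $\xi$. It vanishes in an abelian theory, but in QCD it is not proportional to $U$.

The quantity that enters the resummation is the number $w$ defined by

$$
w\,\mathbb 1=\Big[{\rm P}\exp\Big(\int_{\mu_S}^M\frac{d\mu}{\mu}\frac{\alpha_s}{\pi}\,\mathcal H\Big)\,U\Big]_{B=0},
\tag{15}
$$

with lower scales ordered to the left. The ordering matters only because $\xi$ runs. In the Landau gauge the operator is simply $e^{\tau\mathcal H}$.

Each application of $\mathcal H$ lowers the degree in $B$ by at most one. Every order of Eq. (15) is therefore a finite sum of integrals. In particular, if the linear term of $F$ is $\int f(u)B(u)\,du$, then

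$$
(\mathcal HF)_{B=0}=-C_F\int_0^1du\,\frac{f(u)-f(0)}{u}.
\tag{16}
$$

For three loops we need Eq. (14) to second order in $B$. With $\ell_u=-\ln(1-u)$ and $N^{ab}=[T^a,[T^b,T^d]]T^d$, it reads

$$
\mathcal HU=-\frac{C_A}{4}\int_0^1du\,\ell_uB(u)+\int_{u>v}du\,dv\,B^a(u)B^b(v)\,m^{ab}+\dots,
\tag{17}
$$

$$
m^{ab}=-\frac{C_A}{4}\big(\ell_uT^aT^b+\ell_vT^bT^a\big)+\frac{\ell_v}{4}\big(2N^{ba}-N^{ab}\big).
$$

Equations (16) and (17) give at once

$$
(\mathcal HU)_{B=0}=0,\qquad(\mathcal H^2U)_{B=0}=\tfrac14\zeta_2C_FC_A .
\tag{18}
$$

The next order requires the linear term $\int h(z)B(z)\,dz$ of $\mathcal H^2U$. The color identities

$$
N^{ab}T^a=0,\qquad N^{ab}T^b=\tfrac14C_A^2T^a,\qquad-if^{abc}N^{ab}=\tfrac14C_A^2T^c
$$

lead to

$$
\begin{aligned}
m^{ab}T^a&=\big(\tfrac18C_A^2-\tfrac14C_AC_F\big)(\ell_u+\ell_v)\,T^b,\\
m^{ab}T^b&=\big[\tfrac1{16}C_A^2\ell_v-\tfrac14C_AC_F(\ell_u+\ell_v)\big]\,T^a,\\
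-if^{abc}m^{ab}&=-\tfrac1{16}C_A^2(2\ell_u+\ell_v)\,T^c .
\end{aligned}
\tag{19}
$$

There are three contributions to $h$. Below, $\ell=\ell_z$ and ${\rm Li}_2={\rm Li}_2(z)$.

First, the last two terms of Eq. (13) act on the linear part of Eq. (17). Their $\xi$ dependence cancels, and they give

$$
h_1=C_A^2\big[\tfrac1{16}(\zeta_2-{\rm Li}_2)+\tfrac18\ell\big].
$$

Second, the middle term of Eq. (13) removes one field from the quadratic part. Combined with its subtraction term, and using the first two lines of Eq. (19), this gives

$$
h_2=\tfrac14\zeta_2C_FC_A+C_A^2\big[-\tfrac18(\zeta_2-{\rm Li}_2)+\tfrac18\ell\ln z-\tfrac1{16}{\rm Li}_2\big].
$$

Third, the quadratic part is contracted with the linear term of $\mathcal K$,

$$
\mathcal K^{(1)}=\frac{1}{(u-v)^2}\int_v^u\hat B-\frac{\hat B(u)+\hat B(v)}{2(u-v)},\qquad\hat B^{ab}=-if^{abc}B^c .
$$

We integrate $\mathcal K^{(1)}$ over $u-v>\delta$ with the weights $\ell_u$ and $\ell_v$, and let $\delta\to0$. The coefficients of $\hat B(z)$ are, respectively,

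$$
\begin{aligned}
k_1&=\ell\Big(1+\frac12\ln\frac{1-z}{z}\Big)+\frac12\int_z^1du\,\frac{\ell_u-\ell}{u-z}-\int_z^1du\,\frac{\ell_u}{u}
=\ell-\frac{\zeta_2}2+{\rm Li}_2-\frac{\ell^2}2-\frac{\ell\ln z}2,\\
k_2&=\ell\Big(1+\frac12\ln\frac{z}{1-z}\Big)+\frac12\int_0^zdv\,\frac{\ell_v-\ell}{z-v}-\int_0^zdv\,\frac{\ell_v}{1-v}
=\ell-\frac{{\rm Li}_2}2-\frac{\ell^2}4+\frac{\ell\ln z}2 .
\end{aligned}
$$

Thus $h_3=-C_A^2(2k_1+k_2)/16$, and the sum is

$$
h(z)=\frac{\zeta_2}4C_FC_A+\frac{C_A^2}{64}\big[5\ell^2+10\,\ell\ln z-6\,{\rm Li}_2-4\ell\big].
\tag{20}
$$

The constants $\zeta_2C_A^2$ have canceled, so $h(0)$ equals $(\mathcal H^2U)_{B=0}$, as Eq. (5) demands. The integrals of the four functions in brackets against $dz/z$ are $2\zeta_3$, $-\zeta_3$, $\zeta_3$ and $\zeta_2$. Equation (16) then gives $(\mathcal H^3U)_{B=0}=C_FC_A^2(2\zeta_2+3\zeta_3)/32$. In every covariant gauge, therefore,

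$$
w=1+\frac{\zeta_2}{8}\,C_FC_A\,\tau^2+\frac{2\zeta_2+3\zeta_3}{192}\,C_FC_A^2\,\tau^3+O(\tau^4).
\tag{21}
$$

No $C_F^2C_A$ term appears, in agreement with non-abelian exponentiation [24].

The two-loop term can be checked without the operator $\mathcal H$. Consider two segments in a color singlet, in the Feynman gauge, and put $c=(\alpha_s^{\rm bare}/2\pi)\Gamma(1-\epsilon)(2\pi\,n_1\cdot n_2)^\epsilon$. The logarithm of their average is

$$
-\frac{C_Fc}{\epsilon^2}+C_Fc^2\,(\omega_X+\omega_\Pi+\omega_Y)+\dots
$$

The crossed ladder and the $g_{\mu\nu}$ part of the gluon self-energy give

$$
\omega_X=-\frac{C_A}{8\epsilon^4},\qquad
\omega_\Pi=-\frac1{8\epsilon^2}\Big[\frac{5C_A-4T_Fn_f}{3\epsilon}+\frac{31C_A-20T_Fn_f}{9}+O(\epsilon)\Big].
$$

We leave out the $k_\mu k_\nu$ part of the self-energy, which accounts for the running of $\xi$ in Eq. (7). After Feynman parametrization, the two graphs with a three-gluon vertex give

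$$
\omega_Y=\frac{C_A}{4\epsilon^2}\frac{\Gamma(1-2\epsilon)}{\Gamma^2(1-\epsilon)}\int_{u>v}du\,dv\,(\partial_u-\partial_v)Y,\qquad
Y(u,v)=\int_0^1dx\,\frac{[xu+(1-x)v]^{2\epsilon-1}}{[x(1-x)]^\epsilon}.
\tag{22}
$$

The double integral reduces to three boundary terms:

$$
\int_0^1\!dv\,Y(v,0)=\frac{\Gamma(\epsilon)\Gamma(1-\epsilon)}{2\epsilon},\qquad
-2\int_0^1\!dv\,Y(v,v)=-\frac{\Gamma^2(1-\epsilon)}{\epsilon\,\Gamma(2-2\epsilon)},\qquad
\int_0^1\!dv\,Y(1,v)=\zeta_2+O(\epsilon).
$$

Keeping the last one separate, we find

$$
\omega_X+\omega_\Pi+\omega_Y=-\frac1{8\epsilon^2}\Big[\frac{\beta_0}{\epsilon}+2K\Big]+\frac{\zeta_2C_A}{4\epsilon^2}+O(1/\epsilon).
\tag{23}
$$

The bracket contains the known $\beta_0$ and the known two-loop cusp coefficient, which checks the normalization. The remaining double pole comes from the free ends. Equation (13) predicts $\frac12(c/\epsilon)^2(\mathcal H^2U)_{B=0}$ for each of the two lines, and by Eq. (18) this is exactly the term found.

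**6.** We can now solve the evolution equations. Choose $\mu=M$ in Eq. (4). Since $\sigma_i\sim1/M^2$, the jets contain no large logarithms and may be replaced by $U$.

The hard factor is evolved from $\mu=Q$, where it equals the Born amplitude $\mathcal M_{\rm Born}$ with coupling $\alpha_s(Q)$. The ultrasoft average is evolved from $\mu_S$. At that scale $\mu^2n_i\cdot n_j$ is of order one, so the average of any functional is its value at $B=0$, up to $O(\alpha_s)$. In Eq. (6), $\Gamma_S$ acts on $C$ and $\mathcal H$ acts on the functionals. They commute, and each leg acquires the factor $w$.

Define $\mathbf X=\sum_{i<j}T_i\cdot T_j\ln(-s_{ij}/Q^2)$. Color conservation turns Eqs. (2) and (7) into

$$
\begin{aligned}
\Gamma_H&=-\gamma_{\rm cusp}\mathbf X+\sum_iC_F\Big[\frac{\gamma_{\rm cusp}}2\ln\frac{Q^2}{\mu^2}-\frac{3\alpha_s}{4\pi}\Big],\\
\Gamma_S&=\gamma_{\rm cusp}\mathbf X-\sum_iC_F\Big[\frac{\gamma_{\rm cusp}}2\ln\frac{\mu^2}{\mu_S^2}+\gamma_{\rm cusp}\ln(\bar\sigma_iM^2)-\frac{(1-\xi)\alpha_s}{4\pi}\Big].
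\end{aligned}
\tag{24}
$$

Only one color matrix appears, so no ordering is needed. The dependence on each proper time exponentiates to $(\bar\sigma_iM^2)^{-\eta}$, with $\eta=C_F\tau$, and

$$
P_i^2\int_0^\infty d\sigma\,e^{-\sigma P_i^2}(\bar\sigma M^2)^{-\eta}=\Big(\frac{P_i^2}{M^2}\Big)^{\eta}e^{-\gamma_E\eta}\,\Gamma(1-\eta).
\tag{25}
$$

We arrive at the NLL four-point function:

$$
\boxed{\;\mathcal M=\prod_{i=1}^4\Big[e^{-C_F\mathcal E}\Big(\frac{P_i^2}{M^2}\Big)^{\eta}\,\Omega\Big]\;e^{(\tau+\tau_H)\mathbf X}\,\mathcal M_{\rm Born},\qquad\Omega=e^{-\gamma_E\eta}\,\Gamma(1-\eta)\,w\;}
\tag{26}
$$

Here

$$
\mathcal E=\frac12\int_M^Q\frac{d\mu}\mu\,\gamma_{\rm cusp}\ln\frac{Q^2}{\mu^2}+\frac12\int_{\mu_S}^M\frac{d\mu}\mu\,\gamma_{\rm cusp}\ln\frac{\mu^2}{\mu_S^2}-\frac34\tau_H-\int_{\mu_S}^M\frac{d\mu}\mu\,\frac{(1-\xi)\alpha_s}{4\pi}.
\tag{27}
$$

The coupling runs at two loops, and the gauge parameter obeys $d\ln(\alpha_s\xi)/d\ln\mu=-(3+\xi)C_A\alpha_s/4\pi$. The factor $w$ is defined to all orders by Eqs. (13) and (15). Through three loops,

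$$
\ln\Omega=\frac{\zeta_2}{2}\,C_F\Big(C_F+\frac{C_A}4\Big)\tau^2+\Big[\frac{\zeta_3}3C_F^3+\frac{2\zeta_2+3\zeta_3}{192}\,C_FC_A^2\Big]\tau^3+O(\tau^4).
\tag{28}
$$

In an abelian theory $w=1$, and Eq. (26) is in closed form. A product of separately evolved momentum-space factors would give $\Omega=1$. Such a product is therefore incorrect at NLL, even in QED.

For $SU(N)$, take the color basis $\delta_{i_3i_1}\delta_{i_4i_2}$, $\delta_{i_4i_1}\delta_{i_3i_2}$, and put $l_t=\ln\sin^2(\theta/2)$ and $l_u=\ln\cos^2(\theta/2)$. The Fierz identity gives

$$
\mathbf X=\begin{pmatrix}-2C_Fl_t+(l_u+i\pi)/N&-l_t-i\pi\\[2pt]-l_u-i\pi&-2C_Fl_u+(l_t+i\pi)/N\end{pmatrix}.
\tag{29}
$$

This is the angular matrix familiar from on-shell scattering [2], here evolved all the way from $Q$ to $M^2/Q$. The two color structures, which behave alike at LL, mix and are suppressed differently at NLL.

At LL, with $\lambda_\mu=\ln(\mu^2/\Lambda_{\rm QCD}^2)$, Eq. (26) reduces to the exponent

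$$
-\frac{4C_F}{\beta_0}\big[\lambda_Q\ln\lambda_Q+\lambda_{\mu_S}\ln\lambda_{\mu_S}-2\lambda_M\ln\lambda_M\big].
\tag{30}
$$

The first two terms are the result of Ref. [8]. The third, which does not depend on $Q$, fixes its normalization.

The derivation did not use the number of legs. Equation (26) thus holds for any fixed-angle function of off-shell quarks and antiquarks, with one bracket for each leg. For the spacelike vector form factor $\mathcal F$ at $P_1^2=P_2^2=M^2$, one has $\mathbf X=0$. Expanding in $a_s=\alpha_s(M)/4\pi$, with $\xi=\xi(M)$, we obtain

$$
\begin{aligned}
\ln\mathcal F={}&a_sC_F\big[-2L^2+(4-\xi)L+O(1)\big]\\
&+a_s^2C_F\Big\{L^2\Big[-4K-\beta_0-\frac{\xi(3+\xi)}4C_A+\zeta_2(4C_F+C_A)\Big]+O(L)\Big\}+\dots
\end{aligned}
\tag{31}
$$

For $\xi=1$ the first line agrees with the known one-loop vertex [25]. In the second line, the last term in the bracket is due to $\Omega$. For $N=3$ and $n_f=5$ it contributes $+18.3\,a_s^2L^2$, against $-18.4\,a_s^2L^2$ from the two-loop cusp.

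The off-shell double logarithm of QCD is thus not governed by the cusp alone, as was anticipated in Ref. [10]. For adjoint lines, with $g^2=a_sN$, the Gamma functions contribute $4\zeta_2g^4L^2$. This equals the two-loop difference between the octagon and cusp exponents found there. The agreement goes no further, since the Coulomb-branch form factor has neither the factor $w$ nor a three-loop term $\zeta_3L^3$. It is a different quantity, and we do not claim that Eq. (26) describes it.

Equation (26) is a statement about perturbation theory at leading power. Its resummed form requires $\eta<1$, beyond which the integral (25) is dominated by lines too short for the ultrasoft approximation. We have not found $w$ in closed form or determined the radius of convergence of its series, and $\xi$ may enter it from four loops on.

In conclusion, the NLL behavior of off-shell quark scattering at wide angle is fixed by the usual hard anomalous dimension together with the one-loop operator (13). Hard factorization is unaffected. The failure of the collinear and ultrasoft sectors to multiply is contained in a single process-independent function $\Omega$ for each leg.
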